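# Finite generation of automorphism groups of rational surfaces: ground fields and Picard numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\rho\ge 12$ we construct rational surfaces of Picard number $\rho$, over $\mathbb Q$ and over $\mathbb F_p(t)$ for every prime $p$, whose automorphism groups are discrete and not finitely generated. This answers a question of Dinh, Oguiso, Yu and Zhou. We also prove that $\operatorname{Aut}(X)/\operatorname{Aut}^0(X)$ is finitely presented for every rational surface $X$ over $\overline{\mathbb F}_p$.

## 1. Introduction

All surfaces are smooth and projective.

### Previous results

Totaro [T] found K3 surfaces whose automorphism groups are not commensurable with arithmetic groups. Li and Torres [LT] found complex rational surfaces with the same property. Their surfaces are negative definite Looijenga pairs, and their groups are finitely generated.

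Arithmetic groups are finitely generated, so failure of finite generation is a stronger property. Lesieutre [L] obtained it in dimension six, and Dinh and Oguiso [DO] for blow-ups of K3 surfaces.

The best previous result for rational surfaces is due to Dinh, Oguiso, Yu and Zhou [DOYZ, Theorem 1.1]. They construct complex rational surfaces of Picard number $19$ with discrete, non-finitely generated automorphism group. Their surfaces depend on a transcendental parameter and have no model over $\overline{\mathbb Q}$. They ask whether an example exists over $\overline{\mathbb Q}$ [DOYZ, Question 1.2].

In odd characteristic $p$, Oguiso [O] gave non-rational examples over every algebraically closed field other than $\overline{\mathbb F}_p$. Over $\overline{\mathbb F}_p$, with $p$ odd, he proved that $\operatorname{Aut}/\operatorname{Aut}^0$ is finitely generated for every *non-rational* surface [O, Theorem 2.4(3)].

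### New results

**Theorem A.** *Let $k_0=\mathbb Q$ or $k_0=\mathbb F_p(t)$, where $p$ is any prime. For every $\rho\ge12$ there is a $k_0$-rational surface $X_\rho$ with the following properties. Over every algebraically closed field $k\supset k_0$, it has Picard number $\rho$, it has no nonzero vector field, and its automorphism group is not finitely generated. In particular, this group is discrete and is not commensurable with an arithmetic group.*

The surfaces are explicit. Over $\mathbb Q$, the surface $X_{12}$ is the blow-up of $\mathbb P^1\times\mathbb P^1$ at the ten points
$$(0,0),\ (1,1),\ (2,2),\ (\infty,\infty),\ (0,4),\ (1,4),\ (2,4),\ (2,1),\ (2,\infty),\ (\infty,0).$$
For $\rho\ge13$, the surface $X_\rho$ is the blow-up of a negative definite Looijenga pair at one point off the boundary.

**Theorem B.** *Let $X$ be a rational surface over $\overline{\mathbb F}_p$, where $p$ is any prime. Then $\operatorname{Aut}(X)/\operatorname{Aut}^0(X)$ is finitely presented. Its image in $O(\operatorname{Pic}X)$ has a finite-index subgroup with a finite classifying space.*

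With Oguiso's theorem, this gives finite generation for all surfaces over $\overline{\mathbb F}_p$ when $p$ is odd. Our two theorems also give the following classification.

**Corollary C.** *Let $k$ be algebraically closed and let $\rho\neq11$. There is a rational surface over $k$ of Picard number $\rho$ with $\operatorname{Aut}/\operatorname{Aut}^0$ not finitely generated if and only if $\rho\ge12$ and $k$ is not algebraic over a finite field.*

We do not settle $\rho=11$, except over $\overline{\mathbb F}_p$.

### Method and credits

As suggested in [L, Remark 3] and carried out in [DOYZ], we blow up points on a curve that many automorphisms fix pointwise. These automorphisms come from two elliptic fibrations, as in [T, LT]. A grid of eight lines, and the simultaneous spreading out of finitely many generators, also appear in [DOYZ].

The new step avoids computing the automorphism group of the blow-up. If the group were finitely generated, its Cayley graph would map into the nef cone and cross infinitely many parallel hyperplanes. Reduction to a finite field confines infinitely many of these crossings to translates of one rational polyhedral cone. This forces a non-periodic point to be periodic.

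The proof of Theorem B is inspired by the approach to the Sarkisov program through adjoint divisors [HM, LZ].

### Conventions

We work over an algebraically closed field $k$. For a rational surface $X$, let $\mathcal P\subset\operatorname{Pic}(X)_{\mathbb R}$ be the component of $\{H^2>0\}$ containing the ample cone. The group $O^+$ of isometries of $\operatorname{Pic}X$ preserving $\mathcal P$ acts properly discontinuously on $\mathcal P$.

Let $\operatorname{Aut}^*(X)\subset O^+$ be the image of $\operatorname{Aut}(X)$ under push-forward. The map $\operatorname{Aut}(X)/\operatorname{Aut}^0(X)\to\operatorname{Aut}^*(X)$ has finite kernel [B, Theorem 2.10].

By the Hodge index theorem, two nonzero classes in $\overline{\mathcal P}$ have positive product unless they are proportional and isotropic. Fix a norm in which nonzero integral classes have length at least $1$. For every compact $\Omega\subset\mathcal P$ there is then an $\epsilon>0$ such that
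$$z\cdot y\ge\epsilon\|y\|\qquad(z\in\Omega,\ y\in\overline{\mathcal P}).\tag{1}$$

We identify divisor classes with their pull-backs under blow-ups. Tildes denote strict transforms when the distinction matters.

## 2. Elliptic surfaces with a fibre of type $I_8$

Let $Z$ be a rational surface and put $f=-K_Z$. Let $F=C_1+\dots+C_8$ be a cycle of smooth rational $(-2)$-curves, with indices modulo $8$. We call $(Z,F)$ an *octagonal pair* if one of the following holds:

* **(I)** $F\sim2f$;
* **(II)** $F\sim f$, and some member of $|F|$ is disjoint from $F$.

Then $f^2=0$, so $\rho(Z)=10$. Write $C_i^\circ$ for $C_i$ minus the nodes of $F$.

A line bundle on $F$ of multidegree zero is trivial if it has a nonzero section. The group of line bundles of multidegree zero is $k^*$. Explicitly, a divisor supported away from the nodes, and equal to $\operatorname{div}\phi_i$ on $C_i$, has class
$$\prod_i\frac{\phi_i(C_{i-1}\cap C_i)}{\phi_i(C_i\cap C_{i+1})}\in k^*.\tag{2}$$

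The bundle $f|_F$ is trivial. This is clear in case (II). In case (I), Riemann–Roch gives $D\in|f|$. If $f|_F$ were nontrivial, then $D\ge F$, and $-f\sim D-F$ would be effective, which is impossible.

Since $H^1(\mathcal O_Z)=0$, the sequence $0\to\mathcal O_Z\to\mathcal O_Z(F)\to\mathcal O_F\to0$ shows that $|F|$ is a base point free pencil. Let $\pi:Z\to\mathbb P^1$ be the resulting morphism. The fibre $F$ is reduced and connected. At each of its nodes $\pi$ has the local form $xy$, so the critical points on $F$ are isolated. Hence the general fibre is a smooth connected curve of genus one. The fibration is relatively minimal, because $K_Z$ has degree zero on vertical curves.

The classes $C_i$ are linearly independent. Their orthogonal complement is a plane that contains $f$ and lies in $f^\perp$. Let $v$ be an integral class in this plane, not proportional to $f$. Then
$$v^2<0,\qquad \langle C_1,\dots,C_8\rangle^\perp=\langle f,v\rangle,\qquad \langle C_1,\dots,C_8\rangle\cap\langle f,v\rangle=\mathbb Rf.\tag{3}$$

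**Lemma 2.1.**

*(a) Suppose that $F$ is the only reducible fibre. Then there are an automorphism $h$ of $Z$ over $\mathbb P^1$, preserving each $C_i$, and an integer $c>0$ such that, for all classes $L$ and all $n\in\mathbb Z$,*
$$h^n_*L=L+nc(L\cdot f)v-nc(L\cdot v)f-\tfrac12n^2c^2v^2(L\cdot f)f.\tag{4}$$

*(b) Suppose that $v|_F\in k^*$ is not a root of unity. Then $F$ is the only reducible fibre, and $h$ has no periodic point on $C_1^\circ$.*

*Proof.* (a) The class $v$ has degree zero on the generic fibre, so it defines a translation of that curve. By relative minimality the translation extends to an automorphism of $Z$. Let $h$ be a positive power that preserves each $C_i$.

Translation by $a$ adds $da$ to a divisor class of degree $d$. So for a suitable integer $c>0$, the class $h_*^nL-L-nc(L\cdot f)v$ is trivial on the generic fibre for all $L$ and $n$. It is therefore vertical, and lies in the span of the $C_i$. It is also orthogonal to each $C_i$, so it is a multiple of $f$ by (3). When $L\cdot f\ne0$, the equation $(h^n_*L)^2=L^2$ determines the multiple and gives (4). The general case follows by linearity.

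(b) A component $R$ of another fibre lies in $\mathbb Qf+\mathbb Qv$ and restricts trivially to $F$. Hence $R\in\mathbb Qf$ and $R^2=0$. So that fibre is irreducible.

Suppose that $h^n$, with $n\neq0$, fixes a point of $C_1^\circ$. It also fixes all nodes of $F$, so it is the identity on $C_1$. Since $\pi\circ h=\pi$, the multipliers of $h^n$ along the two branches at any node have product $1$. Going around the cycle, we find that $h^n$ is the identity on $F$. Thus $(h^n_*L-L)|_F$ is trivial for every $L\in\operatorname{Pic}Z$. Taking $L\cdot f\ne0$ in (4) shows that $v|_F$ is torsion, a contradiction. ∎

**Lemma 2.2.** *Let $s$ be a $(-1)$-curve with $s\cdot v=0$. Let $L$ be a real class with $L\cdot f=1$ and $L\cdot v=0$. Put $w=\sum_i\max\{0,(s-L)\cdot C_i\}$. Then*
$$L^2\ge2L\cdot s+1-2w^2.$$

*Proof.* By (3) we can write $D=L-s=\sum x_iC_i$. Put $\delta=\max x_i-\min x_i$. The numbers $D\cdot C_i$ sum to zero, and the negative ones sum to $-w$. Hence
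$$-D^2=-\sum x_i\,(D\cdot C_i)\le w\delta.$$
On the other hand, $-D^2=\sum(x_i-x_{i+1})^2$. If $\delta>0$, a maximum and a minimum of the $x_i$ divide the cycle into arcs of lengths $j$ and $8-j$. Cauchy–Schwarz on each arc gives
$$-D^2\ge\Big(\frac1j+\frac1{8-j}\Big)\delta^2\ge\frac{\delta^2}2.$$
So $\delta\le2w$ and $-D^2\le2w^2$. Finally, $D^2=L^2-2L\cdot s-1$. ∎

## 3. The surfaces

If $k_0=\mathbb Q$, put $t=2$. Fix an algebraically closed field $k\supset k_0$. We give two constructions over $k_0$, each with the following properties.

* **(P1)** $(Z,F)$ is an octagonal pair, and $s$ is a $(-1)$-curve with $s\cdot C_1=1$ that meets $C_1$ at a point $q_1\in C_1^\circ$. There is a class $v$ as in (3) such that $v\cdot s=0$ and $v|_F$ is not a root of unity.
* **(P2)** $Y\to Z$ is the blow-up of $P_1=C_8\cap C_1$ and, in case (II), also of the unique singular point $P_2$ of an integral fibre $B$. The curve $s$ avoids these points. The exceptional curve over $P_i$ is denoted $E_i$.
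* **(P3)** There is a second octagonal pair $(Z',F')$, with $F'$ the only reducible fibre, and a morphism $Y\to Z'$ taking $\tilde C_i$ to $C_i'$. This morphism blows up $C_8'\cap C_1'$ and, in case (II), the unique singular point of an integral fibre. The class $f'=-K_{Z'}$ satisfies $f\cdot f'>0$ on $Y$.

### Construction I, with $\rho(Y)=11$

Put $a=t$ and $b=t^2$. In $\mathbb P^1\times\mathbb P^1$, with coordinates $(x,y)$, take the following lines.

| $C_1$ | $C_2$ | $C_3$ | $C_4$ | $C_5$ | $C_6$ | $C_7$ | $C_8$ |
|---|---|---|---|---|---|---|---|
| $x=a$ | $y=0$ | $x=1$ | $y=\infty$ | $x=0$ | $y=1$ | $x=\infty$ | $y=b$ |

Let $Z$ be the blow-up of the eight points $C_i\cap C_{i+3}$, namely
$$(a,\infty),\ (0,0),\ (1,1),\ (\infty,\infty),\ (0,b),\ (a,1),\ (\infty,0),\ (1,b).$$
The strict transforms of the lines, again denoted $C_i$, form a cycle $F\sim2f$ of $(-2)$-curves.

Let $s$ be the strict transform of the diagonal. It is a $(-1)$-curve. It meets $F$ transversally, and only at $q_1=(a,a)\in C_1^\circ$ and at $(b,b)\in C_8^\circ$. In particular it avoids $P_1=(a,b)$.

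Let $\Gamma$ be the strict transform of $\{y=bx\}$, and let $E$ be the exceptional curve over $(a,1)$. Both are disjoint from $s$ and avoid the nodes of $F$. The divisor $v=\Gamma-E$ meets $F$ only on $C_1$ and $C_6$. There it cuts out the divisors of
$$\phi_1=\frac{y-ab}{y-1},\qquad\phi_6=\frac{x-1/b}{x-a}.$$
So $v\cdot C_i=0$ for all $i$, and $v\cdot s=0$. By (2),
$$v|_F=\frac{\phi_1(b)}{\phi_1(0)}\cdot\frac{\phi_6(0)}{\phi_6(\infty)}=-\frac1{t^4(1+t)}.$$
This is not a root of unity, which proves (P1) and (P2).

On $Y$ we have $\sum\tilde C_i\sim-2K_Y$. The curves $\tilde C_i$ form a chain whose ends are $(-3)$-curves joined by $s$. Contracting $s$ therefore gives an octagonal pair $(Z',F')$ of type (I).

The divisor $v$ descends to $Z'$. The node $C_8'\cap C_1'$ is now the point $y=a$ of $C_1$, so
$$v|_{F'}=\frac{\phi_1(a)}{\phi_1(0)}\cdot\frac{\phi_6(0)}{\phi_6(\infty)}=-\frac{1+t}{t^5}.$$
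This is not a root of unity either. By Lemma 2.1(b), $F'$ is the only reducible fibre. Finally $f'=f-E_1+s$, so $f\cdot f'=1$. This proves (P3).

### Construction II, with $\rho(Y)=12$

Take the smooth toric surface, with torus coordinates $(x,y)$, whose boundary curves $C_1,\dots,C_8$ have the rays below. Consider
$$W=(1+t)x+y+\frac tx+\frac1{xy}.$$
It has a simple pole along each $C_i$. The last column lists the terms that have a pole there.

| $i$ | ray | self-intersection | polar terms of $W$ |
|---|---|---|---|
| 1 | $(-1,0)$ | $-2$ | $(1+t)x$ |
| 2 | $(-1,-1)$ | $-1$ | $(1+t)x+y$ |
| 3 | $(0,-1)$ | $-2$ | $y$ |
| 4 | $(1,-1)$ | $-1$ | $y+t/x$ |
| 5 | $(1,0)$ | $-1$ | $t/x+1/(xy)$ |
| 6 | $(0,1)$ | $-2$ | $1/(xy)$ |
| 7 | $(-1,2)$ | $-1$ | $(1+t)x+1/(xy)$ |
| 8 | $(-1,1)$ | $-2$ | $(1+t)x$ |

Let $z_i$ be the monomial coordinate on $C_i$ that vanishes at $C_{i-1}\cap C_i$. Thus $z_2=y/x$, $z_4=1/(xy)$, $z_5=1/y$ and $z_7=x^2y$. The pencil defined by $W$ has the four simple base points
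$$z_2=-(1+t),\qquad z_4=-1/t,\qquad z_5=-t,\qquad z_7=-1/(1+t).$$
Let $Z$ be their blow-up, with exceptional curves $S_2,S_4,S_5,S_7$. The boundary becomes a cycle $F\sim f$ of $(-2)$-curves, and $W$ becomes a morphism with polar divisor $F$. So $(Z,F)$ is of type (II).

Let $s$ be the strict transform of $\{y=-1/t\}$. It is a $(-1)$-curve, and it meets $F$ transversally in a single point $q_1\in C_1^\circ$.

Let $\Gamma_1,\Gamma_2,\Gamma_3$ be the closures of the curves
$$1+x+y=0,\qquad 1+x+xy=0,\qquad 1+y=0$$
in the torus. They meet $F$ on the components with indices $\{2,5,6\}$, $\{1,4,6\}$ and $\{1,5\}$ respectively. Each intersection is transversal and lies at $z_i=-1$. Hence
$$v_0=\Gamma_1-\Gamma_2+\Gamma_3-S_2+S_4-2S_5$$
is orthogonal to every $C_i$. By (2),
$$v_0|_F=\frac1{1+t}\cdot\frac1t\cdot\frac1{t^2},$$
which is not a root of unity. So (P1) holds with $v=v_0-(v_0\cdot s)f$.

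Both partial derivatives of $W$ vanish at $P_2=(1,1)$, and $P_2\notin s$. The fibre $B$ through $P_2$ is irreducible by Lemma 2.1(b). It is reduced because $B\cdot s=1$. It has arithmetic genus one, so $P_2$ is its only singular point and has multiplicity two. This gives (P2).

For (P3), consider $\varphi=W-(1+t)x$. By the table, its polar divisor on $Z$ is
$$\Phi=S_2+C_2+C_3+\dots+C_7+S_7.$$
This chain has intersection zero with each of its components, so $\varphi$ is a morphism. We have $\Phi\cdot f=2$ and $\Phi\cdot s=0$. The remaining curves outside the torus are $C_1,C_8,S_4,S_5$, and they are sections of $\varphi$.

In the torus, the fibre $R_\theta=\{\varphi=\theta\}$ has equation $xy(y-\theta)+ty+1=0$. So $R_\theta$ is integral, hence smooth and rational, for every finite $\theta\neq-1/t$. Since $\varphi|_{C_1}=y$, we have $\varphi(P_1)=0$. Also $\varphi(P_2)=2+t$. The three values $0$, $2+t$ and $-1/t$ are distinct. Therefore
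$$e=\tilde R_0\sim\Phi-E_1,\qquad e'=\tilde R_{2+t}\sim\Phi-E_2$$
are disjoint $(-1)$-curves on $Y$.

The curve $e$ is disjoint from all $\tilde C_i$, and $e\cdot\tilde B=2$. The curve $e'$ is disjoint from $\tilde B$ and from $\tilde C_2,\dots,\tilde C_7$, and it meets $\tilde C_1$ and $\tilde C_8$ once each. Contract $e$ and $e'$ to obtain $Z'$. We get a cycle $F'$ of $(-2)$-curves, and a disjoint integral curve $B'$ that is singular at the image of $e$. The classes $F'$, $B'$ and $f'$ all pull back to
$$f+2\Phi-2E_1-2E_2.$$
So $(Z',F')$ is of type (II), the curve $B'$ is a fibre, and $f\cdot f'=4$.

It remains to exclude a second reducible fibre on $Z'$. Such a fibre would contain a $(-2)$-curve $R$, and then $\langle C_1',\dots,C_8'\rangle^\perp=\langle f',R\rangle$.

The integral class $D=2s-\Phi$ is orthogonal to $e$ and $e'$, so it comes from $Z'$. Its degrees on $C_1',\dots,C_8'$ are $1,0,\dots,0,-1$. The class $D_0=\sum_{i=1}^8\frac i8C_i'$ has the same degrees, and $D_0^2=-7/8$. Thus $D-D_0\in\langle f',R\rangle$, and
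$$D^2=-\tfrac78-\tfrac12(D\cdot R)^2\notin\mathbb Z.$$
This contradiction proves (P3).

### Definition of $X_\rho$

Let $X\to Y$ be the blow-up of distinct $k_0$-points $q_1,\dots,q_r\in C_1^\circ$, where $q_1$ is the point in (P1). Denote the exceptional curves by $Q_1,\dots,Q_r$.

* For $X=X_{12}$, use Construction I with $r=1$.
* For $X=X_\rho$ with $\rho\ge13$, use Construction II with $r=\rho-12$.

A vector field on a blow-up descends to a vector field vanishing at the centres. In Construction I, we get a field on $\mathbb P^1\times\mathbb P^1$ vanishing at $(0,0)$, $(1,1)$ and $(\infty,\infty)$, so it is zero.

In Construction II, we get a field on the toric surface. It is tangent to the boundary curves, since these have negative normal bundles. It therefore has the form $\alpha x\partial_x+\beta y\partial_y$ with $\alpha,\beta\in k$. It vanishes at $(1,1)$, so it is zero.

Thus $H^0(X,T_X)=0$ in both cases.

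## 4. Proof of Theorem A

We show that $\operatorname{Aut}^*(X)$ is not finitely generated.

Let $h$ and $h'$ be the automorphisms of $Z$ and $Z'$ given by Lemma 2.1. They fix the centres in (P2) and (P3), so both lift to $Y$.

Let $\eta\in O^+$ be the isometry of $\operatorname{Pic}X$ that equals $h_*$ on $\operatorname{Pic}Y$ and fixes every $Q_j$. Formula (4) describes $\eta^n$ on all of $\operatorname{Pic}(X)_{\mathbb R}$.

### Step 1. No nonzero power of $\eta$ lies in $\operatorname{Aut}^*(X)$

Suppose that $\eta^d\in\operatorname{Aut}^*(X)$. The class $s-Q_1$ is effective, so $\eta^d(s-Q_1)=h_*^ds-Q_1$ is effective. The $(-1)$-curve $h^d(s)$ is the only effective divisor in its class on $Y$, so it passes through $q_1$. But it meets $\tilde C_1$ only at $h^d(q_1)$. Hence $h^d(q_1)=q_1$, and $d=0$ by Lemma 2.1(b).

### Step 2. Automorphisms of $X$

**Lemma 4.1.** *Some $u\in\operatorname{Aut}(Y)$ fixes $\tilde C_1$ pointwise and satisfies $u_*f\cdot f>0$.*

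*Proof.* In the sphere of isotropic rays of $\overline{\mathcal P}$, choose disjoint open neighbourhoods $U$ of $[f]$ and $U'$ of $[f']$. By (4) and its analogue for $h'$, there is an integer $j>0$ such that
$$h_*^{jn}(U')\subset U\setminus\{[f]\},\qquad (h')_*^{jn}(U)\subset U'\qquad(n\ne0).$$
Consequently every reduced word in $h^j$ and $(h')^j$ that involves the second letter moves $[f]$.

Take a nontrivial word in the second derived subgroup of the free group on these two letters. It involves the second letter, so the corresponding automorphism $u$ satisfies $u_*f\cdot f>0$.

Both $h$ and $h'$ preserve $\tilde C_1$ and fix the point $\tilde C_1\cap\tilde C_2$. So they act on $\tilde C_1$ through the affine group of the line. That group has trivial second derived subgroup. Hence $u$ fixes $\tilde C_1$ pointwise. ∎

Each $h^nuh^{-n}$ also fixes $\tilde C_1$ pointwise, and so lifts to $X$. Therefore
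$$\eta^nu_*\eta^{-n}\in\operatorname{Aut}^*(X)\qquad\text{for all }n\in\mathbb Z.\tag{5}$$

### Step 3. A polyhedral wall

Let $\mathcal V$ be the set of classes of the following irreducible curves on $X$:
$$C_1-E_1-\sum Q_j,\quad C_2,\dots,C_7,\quad C_8-E_1,\quad E_1,\quad Q_1,\dots,Q_r,$$
together with $E_2$ and $\tilde B=f-2E_2$ in Construction II. The isometry $\eta$ fixes $K_X$ and each member of $\mathcal V$. Define the rational polyhedral cone
$$\Pi=\{H:\ K_X\cdot H=v\cdot H=0,\ \ (s-Q_1)\cdot H\ge0,\ \ V\cdot H\ge0\text{ for all }V\in\mathcal V\}.$$

**Lemma 4.2.** *We have $\Pi\subset\overline{\mathcal P}$.*

*Proof.* Let $H\in\Pi$. The class $f$ is a combination of all members of $\mathcal V$ with strictly positive coefficients. So $H\cdot f\ge0$.

If $H\cdot f=0$, then $H$ is orthogonal to $\mathcal V$ and to $v$. By (3), $H$ is a multiple of $f$. The multiple is nonnegative because $(s-Q_1)\cdot f=1$.

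Otherwise, scale so that $H\cdot f=1$. It suffices to show that $H^2\ge0$. Write
$$H=L-m_1E_1-m_2E_2-\sum\mu_jQ_j,\qquad \mu=\sum\mu_j,$$
where $L\in\operatorname{Pic}(Z)_{\mathbb R}$, and $m_2=0$ in Construction I. The conditions defining $\Pi$ show that all $m_i$, $\mu_j$ and $L\cdot C_i$ are nonnegative, and that
$$m_1+m_2+\mu=1,\qquad L\cdot C_1\ge m_1+\mu,\qquad L\cdot C_8\ge m_1,\qquad L\cdot s\ge\mu_1.$$
Also $L\cdot f=1$ and $L\cdot v=0$, so Lemma 2.2 applies.

*Construction I.* Here $\mu=\mu_1$. The curve $s$ has degree one on $C_1$ and $C_8$, and degree zero on the other $C_i$. Since $L\cdot C_1\ge1$ and $L\cdot C_8\ge1-\mu$, we have $w\le\mu$. Thus
$$H^2\ge(2\mu+1-2\mu^2)-(1-\mu)^2-\mu^2=4\mu(1-\mu)\ge0.$$

*Construction II.* The curve $s$ has degree one on $C_1$ and degree zero on the other $C_i$. Since $L\cdot C_1\ge1-m_2$, we have $w\le m_2$. Also $1-2m_2=\tilde B\cdot H\ge0$, and $m_1^2+\sum\mu_j^2\le(1-m_2)^2$. Thus
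$$H^2\ge(1-2m_2^2)-m_2^2-(1-m_2)^2=2m_2(1-2m_2)\ge0.\qquad∎$$

The next lemma is an elementary case of the Siegel property of reduction theory (compare [Lo]).

**Lemma 4.3.** *Let $\Omega\subset\mathcal P$ be compact. Only finitely many $\gamma\in O^+$ satisfy $\gamma\Omega\cap\Pi\ne\emptyset$.*

*Proof.* By Lemma 4.2, $\Pi$ is generated by finitely many nonzero integral classes $y_i\in\overline{\mathcal P}$. Suppose that $\gamma z=\sum a_iy_i$, with $z\in\Omega$ and $a_i\ge0$. By (1),
$$z^2=\sum a_i\,(z\cdot\gamma^{-1}y_i)\ge\epsilon\sum a_i.$$
So $\gamma z$ is bounded independently of $\gamma$ and $z$. Its square $z^2$ is bounded below by a positive constant. Hence $\gamma z$ lies in a fixed compact subset of $\mathcal P$. Proper discontinuity gives the result. ∎

### Step 4. Reduction to a finite field

Put $A=f+f'$. Then $2A$ is base point free, $A^2>0$, $A\cdot f>0$ and $K_X\cdot A=0$.

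**Lemma 4.4.** *Let $G\subset\operatorname{Aut}^*(X)$ be a finitely generated subgroup. There is an integer $N\ge1$ such that*
$$\gamma A\cdot\eta^n(s-Q_1)\ge0\qquad\text{for all }\gamma\in G,\ n\in N\mathbb Z.$$

*Proof.* Choose automorphisms $g_1,\dots,g_l$ of $X$ whose images generate $G$. Spread out the following finite collection of data over a finitely generated subring $\Lambda\subset k$:

* the smooth projective surface $Y$, the points $q_j$ as disjoint sections, and their blow-up $X$;
* the automorphisms $h^{\pm1}$ of $Y$ and $g_i^{\pm1}$ of $X$;
* the curve $s$, as a relative effective Cartier divisor containing the section $q_1$;
* line bundles forming a basis of $\operatorname{Pic}Y$, which together with the $Q_j$ give a basis of $\operatorname{Pic}X$;
* the isomorphisms of line bundles that express $s$, and the actions of $h^{\pm1}$ and $g_i^{\pm1}$, in these bases;
* sections generating the line bundle $2A$.

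Let $\kappa$ be the residue field of a maximal ideal of $\Lambda$. It is a finite field. The chosen basis gives a specialization map $\operatorname{Pic}X\to\operatorname{Pic}X_\kappa$. This map preserves intersection numbers and commutes with the $g_i$. On $\operatorname{Pic}Y$ it also commutes with $h$. The class $A$ specializes to a nef class, so every $\gamma A$ with $\gamma\in G$ does too.

The reduction of $h$ permutes the finite set $Y_\kappa(\kappa)$. So some power $h^N$ fixes the reduction of $q_1$. For $n\in N\mathbb Z$, the divisor $h^n(s_\kappa)$ passes through that point. Hence $\eta^n(s-Q_1)=h^n_*s-Q_1$ specializes to an effective class. Its product with a nef class is nonnegative. ∎

### Step 5. Conclusion

Suppose that $G=\operatorname{Aut}^*(X)$ is finitely generated, and let $N$ be as in Lemma 4.4. Let $\Omega\subset\mathcal P$ be the union of the segments $[A,\gamma A]$, where $\gamma$ runs over a finite generating set containing $1$. Then $\Omega$ is compact and $T=G\Omega$ is connected. By convexity, every $H\in T$ satisfies
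$$H\text{ is nef},\qquad K_X\cdot H=0,\qquad H\cdot\eta^n(s-Q_1)\ge0\quad(n\in N\mathbb Z).\tag{6}$$

On the half-space $\{H\cdot f>0\}$, which contains $T$, define the continuous function
$$\xi(H)=\frac{H\cdot v}{c\,v^2\,(H\cdot f)}.$$
It is invariant under positive scaling. By (4), it satisfies $\xi(\eta H)=\xi(H)+1$.

Again by (4), $n^{-2}\eta^{-n}A$ tends to a positive multiple of $f$ as $|n|\to\infty$. Since $u_*f\cdot f>0$, it follows that
$$\xi(\eta^nu_*\eta^{-n}A)-n=\xi(u_*\eta^{-n}A)\longrightarrow\xi(u_*f).$$
By (5), the classes $\eta^nu_*\eta^{-n}A$ lie in $T$. So $\xi$ is unbounded above and below on the connected set $T$. Hence $\xi(T)=\mathbb R$.

For each $n\in N\mathbb Z$, choose $\gamma_n\in G$ and $H_n\in\Omega$ with $\xi(\gamma_nH_n)=n$. Then $\eta^{-n}\gamma_nH_n$ is orthogonal to $v$. Since $\eta$ fixes $K_X$ and each member of $\mathcal V$, the conditions (6) give
$$\eta^{-n}\gamma_nH_n\in\Pi.$$
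By Lemma 4.3, there are $n\ne n'$ with $\eta^{-n}\gamma_n=\eta^{-n'}\gamma_{n'}$. Thus $\eta^{n-n'}=\gamma_n\gamma_{n'}^{-1}\in G$, contradicting Step 1.

So $\operatorname{Aut}^*(X)$ is not finitely generated, and neither is $\operatorname{Aut}(X)$. This proves Theorem A. ∎

## 5. Proof of Theorem B

Let $X$ be a rational surface, for now over any algebraically closed field, and write $K=K_X$. Let $\mathcal M\subset\operatorname{Pic}X$ consist of:

* the pull-backs of a line under birational morphisms $X\to\mathbb P^2$;
* the pull-backs of a fibre of a ruling under birational morphisms from $X$ to Hirzebruch surfaces $\Sigma_n$.

This set is nonempty and invariant under $\operatorname{Aut}^*(X)$. Each $M\in\mathcal M$ is nef, and $(M^2,-K\cdot M)$ is $(1,3)$ or $(0,2)$.

For an ample real class $H$, put
$$d_M(H)=\frac{H\cdot M}{-K\cdot M}.$$
By (1), only finitely many of the functions $d_M$ take a value below a given bound on a given compact subset of the ample cone. In particular, $\min_Md_M(H)$ is attained.

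**Lemma 5.1.** *If $M$ and $M'$ both attain this minimum, then $M\cdot M'\le18$.*

*Proof.* Scale $H$ so that the minimum is $1$, and put $D=K+H$. Then $D$ is nonnegative on $\mathcal M$, and $D\cdot M=D\cdot M'=0$.

Successively contract $(-1)$-curves on which the push-forward of $D$ is negative, until none is left. This gives $\sigma:X\to S$ with
$$D=\sigma^*D_S+E,\qquad D_S=K_S+\sigma_*H.$$
Here $E$ is an effective real divisor whose support is the whole exceptional locus. The class $\sigma_*H$ is ample, because push-forward under a birational morphism of smooth surfaces preserves ampleness.

We claim that $D_S$ is nef. Otherwise, by Mori's cone theorem, it is negative on some $K_S$-negative extremal ray. Such a ray is spanned by a $(-1)$-curve, by a fibre of a $\mathbb P^1$-bundle structure on $S$, or by a line in $S=\mathbb P^2$. Both statements hold in all characteristics [KM, Theorems 1.24 and 1.28]. The first case is excluded by construction. In the other two cases the curve pulls back to a member of $\mathcal M$ on which $D$ is negative. This proves the claim.

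It follows that the nef classes $M$ and $M'$ are orthogonal to $\sigma^*D_S$ and to every exceptional curve.

If $D_S\neq0$, the Hodge index theorem shows that $M$ and $M'$ are isotropic and proportional to $\sigma^*D_S$. So $M\cdot M'=0$.

If $D_S=0$, then $-K_S$ is ample and $K_S^2\ge1$. The Hodge index theorem now gives
$$2M\cdot M'\le(M+M')^2K_S^2\le\big(\sigma^*K_S\cdot(M+M')\big)^2=\big(K\cdot(M+M')\big)^2\le36.\qquad∎$$

**Proposition 5.2.** *The group $\operatorname{Aut}^*(X)$ acts, with finite stabilizers, on a contractible, locally finite simplicial complex whose vertex set is an invariant subset of $\mathcal M$.*

*Proof.* For $M\in\mathcal M$, set
$$U_M=\{H\text{ ample}:\ d_M(H)<d_{M'}(H)\text{ for all }M'\in\mathcal M\text{ with }M\cdot M'>18\}.$$
This set is convex. It is open, because locally only finitely many of the inequalities matter. By Lemma 5.1, the sets $U_M$ cover the ample cone.

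Let $\mathcal N$ be the nerve of this cover. Every nonempty finite intersection of the $U_M$ is convex. By the nerve theorem [H, Corollary 4G.3], $\mathcal N$ is homotopy equivalent to the ample cone, so it is contractible. The group $\operatorname{Aut}^*(X)$ acts on it.

If $U_M$ meets $U_{M'}$, then $M\cdot M'\le18$ by definition. Fix $M$, and choose an integer $j>0$ such that $P=jM-K$ has $P^2>0$. Every neighbour $M'$ of $M$ satisfies $0\le P\cdot M'\le18j+3$ and $M'^2\in\{0,1\}$. Since $P^\perp$ is negative definite, there are only finitely many such integral classes. The stabilizer of $M$ fixes $P$, so it is finite for the same reason. ∎

**Lemma 5.3.** *If $k=\overline{\mathbb F}_p$, then $\operatorname{Aut}^*(X)$ has finitely many orbits on $\mathcal M$.*

*Proof.* Write $X$ as an iterated blow-up of $\mathbb P^2$ or of a Hirzebruch surface. Choose a finite field $\kappa$ over which all the centres are defined. This gives a model of $X$ over $\kappa$ with trivial Galois action on $\operatorname{Pic}X$.

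A $(-1)$-curve is the only effective divisor in its class, so it is defined over $\kappa$. Its contraction is the blow-up of a $\kappa$-point on a surface that again has trivial Galois action on its Picard group. By induction, every birational morphism from $X$ to $\mathbb P^2$ or $\Sigma_n$ descends to a sequence of blow-ups of $\kappa$-points on a $\kappa$-form of the target.

Galois acts trivially on the Picard group of this form. The automorphisms of $\mathbb P^2$ or $\Sigma_n$ that act trivially on the Picard group form a connected algebraic group. By Lang's theorem, such a group has trivial $H^1$ over a finite field. So the form is the standard one.

Next, $h^0(-K_{\Sigma_n})\ge n+3$, and each blow-up lowers $h^0(-K)$ by at most one. Hence $n\le h^0(-K_X)+\rho(X)$.

There are thus finitely many targets, each with at most two relevant classes. Each target has finitely many sequences of at most $\rho(X)$ blow-ups at $\kappa$-points. So the pairs $(X,M)$, for $M\in\mathcal M$, fall into finitely many isomorphism classes. These classes are exactly the orbits. ∎

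*Proof of Theorem B.* By Proposition 5.2 and Lemma 5.3, $\operatorname{Aut}^*(X)$ acts on a contractible complex with finite stabilizers and finitely many orbits of simplices. The kernel of its action on $\operatorname{Pic}X/3\operatorname{Pic}X$ has finite index, and is torsion-free by Minkowski's lemma. This subgroup acts freely, and the quotient is a finite classifying space for it. In particular it is finitely presented.

Finite presentation passes to finite-index overgroups and to extensions with finite kernel. So $\operatorname{Aut}^*(X)$ and $\operatorname{Aut}(X)/\operatorname{Aut}^0(X)$ are finitely presented. ∎

*Proof of Corollary C.* A field that is not algebraic over a finite field contains $\mathbb Q$ or some $\mathbb F_p(t)$. By Theorems A and B, only the well-known case $\rho\le10$ remains.

In that case $\operatorname{Aut}^*(X)$ fixes the nonzero class $K_X$, and $K_X^2=10-\rho\ge0$. The stabilizer of $K_X$ in $O^+$ is finite if $K_X^2>0$. If $K_X^2=0$, it has a free abelian subgroup of finite rank and finite index. In both cases all its subgroups are finitely generated. ∎
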